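\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Birkhoff coordinates for the coupled bosonic massive Thirring model and complete integrability of its nonlocal reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Analytic Birkhoff coordinates are constructed near the vacuum of the coupled bosonic massive Thirring model (BMTM), for periodic fields in $H^s$ with $s>3/2$. All five nonlocal reductions of Basu-Mallick and Sinha remain linear in these coordinates. It follows that, near the vacuum, the original BMTM and both reverse space models are completely integrable: their conserved quantities are in involution and form a complete set. This includes the type IV model, which was suspected not to be completely integrable. Its Lax matrix is shown to obey a folded $r$-matrix relation, and its charges commute for fields of any size, on the circle and on the line. The two reverse time models are completely integrable near the vacuum with respect to the equal-space bracket. For the reverse space-time model, the conserved quantities determine small solutions up to signs, which rules out a Liouville structure based on them.
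\end{abstract}

\section{Introduction}

The massive Thirring model \cite{th} with commuting field components, called the bosonic massive Thirring model (BMTM), is one of the oldest relativistic integrable field theories. Its Lax pair was found by Mikhailov \cite{mi}, and its complete integrability on the line was studied through scattering data in \cite{km}. Finite-gap solutions, and Darboux coordinates for the associated finite-dimensional systems, are also known \cite{wi,egh}. The equations have a four-component extension \cite{tw}. Basu-Mallick and Sinha \cite{bs} formulated this extension as a Lorentz invariant coupled BMTM, and derived from it five nonlocal models, of types I--V, in the spirit of \cite{am}. Later work has treated a Grassmann version \cite{gr} and explicit solutions of the type V model \cite{wz}.

In \cite{bs} the charges of the coupled BMTM and of the type I model are shown to be in involution. Three questions remain. First, no ultralocal $r$-matrix was found for type IV, and it was suggested that this model may not be completely integrable. Second, no Hamiltonian structure was obtained for types II, III and V. Third, involution alone does not show that there are enough charges, so their completeness is open even for the coupled model.

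In the present paper these questions are answered together. The main result (Theorem \ref{T1}) is a holomorphic canonical transformation, defined near the vacuum of the periodic coupled BMTM, after which the Hamiltonian depends only on action variables. It commutes with the discrete symmetries of the model, and therefore restricts to every reduction. We deduce the complete integrability of the BMTM and of types I--IV (Theorem \ref{T2}), and an obstruction for type V (Theorem \ref{T3}). Involution is proved for fields of any size, while the statements about coordinates and completeness concern small periodic fields. To our knowledge, Birkhoff coordinates on a full neighbourhood of the vacuum are new even for the original periodic BMTM.

It should be mentioned that several ingredients have a long history. Action-angle variables for nonlocal Schr\"odinger equations on the line appear in \cite{gs,xia}. Nonlocal reductions are viewed as fixed points of symmetries in \cite{gpz,gp}, and equal-space brackets are developed in \cite{ck,acdk}. Our actions are period integrals of Flaschka--McLaughlin type \cite{fm}, and their flows are studied by the factorization method \cite{rs}. Normalizing an integrable system by averaging a torus action and then applying Moser's argument \cite{mo} is Zung's method in finite dimensions \cite{zu}. Birkhoff coordinates are known for the defocusing nonlinear Schr\"odinger equation \cite{gkp}, and there are abstract local theorems \cite{kp,bst} whose analytic hypotheses must be verified for each equation. The difficulty here is that the fields in the Lax matrix are multiplied by unbounded functions of the spectral parameter. The same feature occurs for the derivative nonlinear Schr\"odinger equation, for which a normal form of order six is given in \cite{liu}. We overcome it by an estimate which is uniform in the mode number (Lemma \ref{L2}).

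The paper is arranged as follows. Section 2 describes the models and their symmetries. Section 3 proves involution and derives the $r$-matrix structure of type IV. Action variables are constructed in section 4 and Birkhoff coordinates in section 5. The reductions are treated in section 6, and section 7 contains a summary.

\section{The models and their Lax matrices}

Let $\psi,\phi$ be the two spinors of \cite{bs}, and let $\epsilon=\pm1$ be the sign parameter of the coupling. In terms of $q=\psi$ and $r=\epsilon\phi^*$, the coupled BMTM is the case $m=1$ of
\begin{equation}\label{eq}
\begin{aligned}
i(\partial_t+\partial_x)q_1&=mq_2+4q_1q_2r_2,& -i(\partial_t+\partial_x)r_1&=mr_2+4r_1r_2q_2,\\
i(\partial_t-\partial_x)q_2&=mq_1+4q_1q_2r_1,& -i(\partial_t-\partial_x)r_2&=mr_1+4r_1r_2q_1.
\end{aligned}
\end{equation}
We also allow $m=i$, for the following reason. If $(q,r)$ solves (\ref{eq}) with $m=1$, then
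\begin{equation}\label{dual}
(q_1',q_2',r_1',r_2')(x,t)=(q_1,-iq_2,-r_1,ir_2)(t,x)
\end{equation}
solves it with $m=i$. Thus $m=i$ describes the evolution of the original model in the space direction.

We take $u=(q_1,q_2,r_1,r_2)$ in $\M=H^s(\mathbb R/\ell\mathbb Z;\mathbb C^4)$ with $s>3/2$. When $m=i$ we assume $\ell\notin2\pi\mathbb Z$. Since $H^s$ is an algebra, (\ref{eq}) has unique local solutions in $C(H^s)\cap C^1(H^{s-1})$. The symplectic form and the Hamiltonian are
\begin{align}
\Omega&=i\int(dq_1\wedge dr_1+dq_2\wedge dr_2)\,dx,\\
H&=\int\big[ir_2q_{2x}-ir_1q_{1x}+m(r_1q_2+r_2q_1)+4q_1q_2r_1r_2\big]dx .
\end{align}
Our conventions are $\Omega(X_F,\cdot)=dF$ and $\{F,G\}=dF(X_G)$, so that $\{q_j(x),r_k(y)\}=-i\delta_{jk}\delta(x-y)$. For $m=1$, the equal-time bracket of \cite{bs} is that of $\re\Omega$, up to a constant factor. For $m=i$, we call $\re\Omega$ the equal-space form.

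After a diagonal conjugation, and with $z=\lambda^2$, the Lax matrix of \cite{bs} becomes
\begin{equation}\label{U}
U=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\quad
a=i\rho-\frac{i\kappa}2,\quad b=i\Big(r_2-\frac{mr_1}z\Big),\quad c=i(zq_2-mq_1),
\end{equation}
where $\rho=r_2q_2-r_1q_1$ and $\kappa(z)=\frac12(z-m^2/z)$. Eq.~(\ref{eq}) is equivalent to $U_t-V_x+[U,V]=0$, where $V$ is traceless and
\[
V_{11}=i(r_2q_2+r_1q_1)-\tfrac i4(z+m^2/z),\quad V_{12}=i(r_2+mr_1/z),\quad V_{21}=i(zq_2+mq_1).
\]
Let $T(x,z)$ be the transition matrix of $v_x=Uv$ from $x$ to $x+\ell$. Its trace $\Delta(z)$ is independent of $x$ and $t$, and generates the conserved quantities.

\subsection{Nonlocal reductions as fixed point sets}

With $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, the original BMTM (type 0) and the five nonlocal models are the following reductions of the $m=1$ system:
\begin{equation}\label{red}
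\begin{aligned}
&0:&& r=\epsilon\bar q(x,t), &\qquad&\mathrm{III}:&& r=\epsilon\sigma_1q(x,-t),\\
&\mathrm{I}:&& r=\epsilon\sigma_1\bar q(-x,t), &&\mathrm{IV}:&& r=\epsilon Jq(-x,t),\\
&\mathrm{II}:&& r=\epsilon J\bar q(x,-t), &&\mathrm{V}:&& r=\epsilon q(-x,-t).
\end{aligned}
\end{equation}
Under (\ref{dual}), types II and III turn into reverse space reductions of the $m=i$ system:
\begin{equation}
\mathrm{II}':\ r'=i\epsilon J\bar q'(-x,t),\qquad \mathrm{III}':\ r'=i\epsilon Jq'(-x,t).
\end{equation}
At $t=0$ each reduction reads $r=\mathcal Jq$ for an invertible operator $\mathcal J$. Its initial data form the fixed point set $\F$ of the involution $\iota(q,r)=(\mathcal J^{-1}r,\mathcal Jq)$.

\subsection{Symmetry properties of the monodromy}

Table \ref{tab1} lists five transformations of $\M$. The third column gives the entries $(a,b,c)$ at $(x,z)$ for the transformed field, as follows by substitution in (\ref{U}).

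\begin{table}[h]
\centering\small
\begin{tabular}{|c|l|l|c|}
\hline
 & image of $u$ & image of $(a,b,c)$ & image of $\Omega$\\ \hline
$\mathsf P$ & $(q_2,q_1,r_2,r_1)(-x)$ & $-(a,\,mb/z,\,zc/m)$ at $(-x,m^2/z)$ & $\Omega$\\
$\mathsf C$ & $(r_1,-r_2,-q_1,q_2)(x)$ & $-(a,\,c/z,\,zb)$ at $(x,-z)$ & $\Omega$\\
$\mathsf V$ & $(r_1,r_2,q_1,q_2)(-x)$ & $(a,\,c/z,\,zb)$ at $(-x,z)$ & $-\Omega$\\
$\mathsf K$ & $(\bar r_1,m^2\bar r_2,\bar q_1,m^2\bar q_2)(x)$ & $-(\bar a,\,m^2\bar c/z,\,m^2z\bar b)$ at $(x,\bar z)$ & $\bar\Omega$\\
$\mathsf G_g$ & $(gq,r/g)$, $g\in\mathbb C^*$ & $(a,\,b/g,\,gc)$ at $(x,z)$ & $\Omega$\\ \hline
\end{tabular}
\caption{Symmetries of the coupled BMTM. In the third column, ``at'' specifies the arguments of $a,b,c$ only.}\label{tab1}
\end{table}

The trace of a unimodular $2\times2$ transition matrix is unchanged by constant conjugation, by $U(x)\to-U(-x)$, and by $U\to-U^T$. Hence
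\begin{equation}\label{sym}
\begin{gathered}
\Delta(z)\circ\mathsf P=\Delta(m^2/z),\qquad \Delta(z)\circ\mathsf C=\Delta(-z),\\
\Delta(z)\circ\mathsf K=\overline{\Delta(\bar z)},\qquad \Delta(z)\circ\mathsf V=\Delta(z)\circ\mathsf G_g=\Delta(z).
\end{gathered}
\end{equation}
All five maps preserve $\re H$. The involutions introduced above are
\begin{equation}\label{inv}
\begin{gathered}
\iota_0=\epsilon\mathsf K,\quad \iota_{\rm I}=\epsilon\mathsf{PK},\quad \iota_{\rm IV}=-\epsilon\mathsf{PC},\quad
\iota_{\rm II'}=\mathsf G_{-i\epsilon}\mathsf{PK},\quad \iota_{\rm III'}=\mathsf G_{i\epsilon}\mathsf{PC},\\
\iota_{\rm II}=-\epsilon\mathsf{KVPC},\qquad \iota_{\rm III}=\epsilon\mathsf{PV},\qquad \iota_{\rm V}=\epsilon\mathsf V .
\end{gathered}
\end{equation}
Those in the first line preserve $\re\Omega$, and we call them \emph{symplectic}. Their two eigenspaces are orthogonal for $\re\Omega$, so this form is nondegenerate on $\F$. The flow of (\ref{eq}) preserves $\F$, and is Hamiltonian there with Hamiltonian $\re H$. The involutions in the second line reverse $\re\Omega$, and hence reverse the flow.

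\section{Involution of the conserved quantities}

\subsection{Flows generated by the monodromy}

Let $S=\left(\begin{smallmatrix}S_0&S_+\\S_-&-S_0\end{smallmatrix}\right)$ be a periodic solution of $S_x=[U(w),S]$. The vector field $Y$ defined by $\Omega(Y,\cdot)=\frac12\int\tr(S\,dU(w))\,dx$ is
\begin{equation}\label{Y}
\begin{aligned}
\dot q_1&=-S_0q_1-\tfrac m{2w}S_-,&\qquad \dot r_1&=S_0r_1+\tfrac m2S_+,\\
\dot q_2&=S_0q_2+\tfrac12S_-,& \dot r_2&=-S_0r_2-\tfrac w2S_+ .
\end{aligned}
\end{equation}
The next lemma is the $r$-matrix relation of \cite{bs} in Lax form. We verify it for general $m$.

\begin{lemma}\label{L1}
Along $Y$, and for $z\ne w$, one has $\dot U(z)=M_x+[M,U(z)]$ with
\begin{equation}\label{M}
M(z,w)=\frac w{w-z}\,S-\begin{pmatrix}S_0/2&0\\S_-&-S_0/2\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
The entries of $M$ are $M_{11}=fS_0$, $M_{12}=g_+S_+$ and $M_{21}=g_-S_-$, where
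\[
f=\frac{w+z}{2(w-z)},\qquad g_+=\frac w{w-z},\qquad g_-=\frac z{w-z}.
\]
Let subscripts on $a,b,c$ denote the spectral parameter. Using $S_x=[U(w),S]$, the $11$, $12$ and $21$ entries of $M_x+[M,U(z)]$ are
\begin{align*}
(fb_w-g_-b_z)S_-+(g_+c_z-fc_w)S_+&=\tfrac i2\big(r_2+\tfrac mwr_1\big)S_--\tfrac i2(wq_2+mq_1)S_+,\\
2g_+(a_w-a_z)S_++2(fb_z-g_+b_w)S_0&=-\tfrac i2\big(w+\tfrac{m^2}z\big)S_+-i\big(r_2+\tfrac mzr_1\big)S_0,\\
2g_-(a_z-a_w)S_-+2(g_-c_w-fc_z)S_0&=\tfrac i2\big(z+\tfrac{m^2}w\big)S_-+i(zq_2+mq_1)S_0 .
\end{align*}
By (\ref{Y}), the right hand sides are $\dot a_z$, $\dot b_z$ and $\dot c_z$.
\end{proof}

It follows that $\dot T(z)=[M,T(z)]$, so every $\Delta(z)$ is constant along $Y$. Since $d\Delta(w)=\int\tr(T\,dU(w))\,dx$, the choice $S=2T(w)-\Delta(w)$ gives $Y=X_{\Delta(w)}$. Thus $\{\Delta(z),\Delta(w)\}=0$ on $\M$.

This property passes to every symplectic reduction. For holomorphic $F$ and $\zeta\in\mathbb C$, the Hamiltonian field of $\re(\zeta F)$ with respect to $\re\Omega$ is $\zeta X_F$. Therefore the real span $\mathcal D$ of all $\re\Delta(z)$ and $\im\Delta(z)$ is Poisson commutative. By (\ref{sym}) it is stable under $\iota$. Any $F\in\mathcal D$ agrees on $\F$ with $\frac12(F+F\circ\iota)\in\mathcal D$, whose Hamiltonian field is tangent to $\F$. Hence \emph{the restrictions of the elements of $\mathcal D$ are in involution on all of $\F$}.

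\subsection{The folded $r$-matrix of the type IV model}

Let $m=1$ and $\iota=\iota_{\rm IV}$, so that $\iota u=\epsilon(r_2,-r_1,-q_2,q_1)(-x)$. The bracket of holomorphic functionals associated with $\frac12\Omega|_\F$ is
\begin{equation}\label{br}
\{F,G\}_{\rm IV}=\{F,G\}+\{F,G\circ\iota\}.
\end{equation}
It gives $\{q_1(x),q_2(y)\}_{\rm IV}=i\epsilon\,\delta(x+y)$, which is the bracket of \cite{bs} up to the factor $\epsilon$. Consequently
\[
\{c(x,z),c(y,w)\}_{\rm IV}=i\epsilon(w-z)\,\delta(x+y).
\]
No relation proportional to $\delta(x-y)$ can reproduce this, so an ultralocal $r$-matrix for $U$ does not exist.

To find the correct relation, note that the identities in Lemma \ref{L1} hold for arbitrary $S_0,S_\pm$. They are equivalent to
\begin{gather*}
\{U_1(x,z),U_2(y,w)\}=\delta(x-y)[\varrho(z,w),U_1+U_2],\\
\varrho=f\,\sigma_3\otimes\sigma_3+2g_+\,\sigma_+\otimes\sigma_-+2g_-\,\sigma_-\otimes\sigma_+ ,
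\end{gather*}
where the indices $1,2$ label the tensor factors. Put $K=\mathrm{diag}(1,-\epsilon)$, and let $\Theta$ be the Lie algebra automorphism $Z\mapsto-KZ^TK$. Substitution in (\ref{U}) gives
\begin{equation}\label{fold}
U(x,z)\circ\iota=-\Theta\,U(-x,-1/z).
\end{equation}
Inserting this in (\ref{br}) and restricting to $\F$, we obtain
\begin{equation}\label{rIV}
\{U_1(x,z),U_2(y,w)\}_{\rm IV}=\delta(x-y)[\varrho,U_1+U_2]-\delta(x+y)[\tilde\varrho,U_1-U_2],
\end{equation}
with $U_1=U_1(x,z)$, $U_2=U_2(y,w)$ and
\[
\tilde\varrho=\Theta_2\,\varrho(z,-1/w)=\frac{\frac12(zw-1)\,\sigma_3\otimes\sigma_3+2\epsilon\,\sigma_+\otimes\sigma_+-2\epsilon zw\,\sigma_-\otimes\sigma_-}{1+zw}.
\]
The second term is of the kind met in the theory of integrable boundaries \cite{sk}.

The same formulas settle involution on the line. For rapidly decreasing fields, let $\mathsf a(z)$ be the $11$ entry of the scattering matrix. It is shown in \cite[section 5]{bs} that $\ln\mathsf a$ has expansions $\sum C_nz^{-n}$ at infinity and $\sum\tilde C_nz^n$ at zero, and that all the $C_n$ and $\tilde C_n$ commute in the coupled model. By (\ref{fold}), $\iota$ replaces the scattering matrix at $z$ by the $K$-conjugate of its transpose at $-1/z$. Hence $\mathsf a(z)\circ\iota=\mathsf a(-1/z)$, and $C_n\circ\iota=(-1)^n\tilde C_n$. The two families of charges thus agree on $\F$ up to signs, and
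\[
\{C_j,C_n\}_{\rm IV}=\{C_j,C_n\}+(-1)^n\{C_j,\tilde C_n\}=0 .
\]
Their complex conjugates commute with them and with each other, as in section 3.1.

\section{Construction of the action variables}

\subsection{Normal modes and Riccati equations}

Write $\Lambda=(2\pi/\ell)\mathbb Z$, $\la k\ra=1+|k|$ and $q=\sum_{k\in\Lambda}\hat q(k)e^{ikx}$. A \emph{mode} is a pair $\nu=(k,\omega)$ with $k\in\Lambda$ and $\omega^2=k^2+m^2$. Our assumption on $\ell$ ensures that $\omega\neq0$. We define
\begin{equation}
\begin{gathered}
z_\nu=k-\omega,\qquad e_\nu=\frac{(m,-z_\nu)}{\sqrt{m^2+z_\nu^2}},\\
\alpha_\nu=\sqrt\ell\;e_\nu\cdot\hat q(k),\qquad \beta_\nu=\sqrt\ell\;e_\nu\cdot\hat r(-k),
\end{gathered}
\end{equation}
taking the positive square root when $m=1$. Then $\kappa(z_\nu)=k$ and $m^2+z_\nu^2=-2\omega z_\nu$. The two vectors $e_\nu$ with a given $k$ are orthonormal for the bilinear dot product, and they are bounded uniformly in $k$. Therefore $\Omega=i\sum d\alpha_\nu\wedge d\beta_\nu$, and the quadratic part of $H$ is $\sum\omega\,\alpha_\nu\beta_\nu$. We use the equivalent norm $\|u\|^2=\sum\la k\ra^{2s}(|\alpha_\nu|^2+|\beta_\nu|^2)$ on $\M$.

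Choose $\eta>0$ so small that the discs $|\kappa-k|\le2\eta$, $k\in\Lambda$, are disjoint and avoid the branch points $\pm im$. For $\nu=(n,\omega)$, let $D_\nu\ni z_\nu$ be the component of $\{z:|\kappa(z)-n|\le2\eta\}$, on which $\kappa$ is a coordinate. Let $D'_\nu\subset D_\nu$ be the annulus $\eta/2<|\kappa-n|<2\eta$, and let $\mathcal C_\nu$ be the positively oriented curve $|\kappa-n|=\eta$ in it.

Put $N=\la n\ra$. From now on, constants $C$ and the size of all neighbourhoods of $u=0$ are independent of $\nu$. On $D_\nu$ we have $|dz/z|\le C|d\kappa|/N$. Moreover, $|z|$ is comparable to $N$ if $|z_\nu|\ge1$, and to $1/N$ otherwise. We set $(h,\tilde h)=(1,1/z)$ in the first case and $(h,\tilde h)=(z,1)$ in the second. Then on $D_\nu$:
\begin{itemize}
\item $h$, $h/z$, $\tilde h$ and $z\tilde h$ are bounded by $C$;
\item $hb$ and $\tilde hc$ are linear in $u$, with coefficients bounded by $C$;
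\item $c/h$ and $b/\tilde h$ are linear in $u$, with coefficients bounded by $CN$.
\end{itemize}
The lines spanned by $(1,h\gamma)^T$ and $(\tilde h\tilde\gamma,1)^T$ are transported by $v_x=Uv$ precisely when
\begin{align}
(\partial_x-i\kappa)\gamma&=c/h-2i\rho\gamma-hb\gamma^2=:\mathcal R[\gamma],\label{ric1}\\
(\partial_x+i\kappa)\tilde\gamma&=b/\tilde h+2i\rho\tilde\gamma-\tilde hc\tilde\gamma^2 .\label{ric2}
\end{align}

We solve these equations by majorants. Let $\mathcal A$ be the space of sequences on $\Lambda$ with $\sum\la k\ra^{2s-2}|F_k|^2<\infty$. Since $s-1>1/2$, it is a Banach algebra under convolution and consists of summable sequences. Products of sequences will always mean convolutions, and $\mathbf 1_n$ is the indicator of $\{n\}$. For a function $v$ and a nonnegative sequence $F$, write
\[
v\prec F\quad\text{if}\quad(1+|k|/N)\,|\hat v(k)|\le F_k\ \text{ for all }k\in\Lambda .
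\]
The weight is submultiplicative, so $\prec$ respects products. Every component of $u$ is $\prec\mu$, where
\[
\mu_k=\la k\ra\sum_{j=1}^2\big(|\hat q_j(k)|+|\hat r_j(k)|\big),\qquad \|\mu\|_{\mathcal A}\le C\|u\| .
\]

For $z\in D'_\nu$ let $L=(\partial_x-i\kappa)^{-1}$. Let $L^\circ$ be obtained from $L$ by deleting the Fourier mode $n$; it is holomorphic on the whole of $D_\nu$. Both multipliers are bounded by $C/\la k-n\ra$. The inequality $N+|k|\le2\la k\ra\la k-n\ra$ therefore gives
\begin{equation}\label{key}
L(c/h)\prec C\mu,\qquad L^\circ(c/h)\prec C\mu .
\end{equation}
This absorbs the growing coefficient $N$. Now iterate $\gamma=L\mathcal R[\gamma]$ starting from zero. By (\ref{key}), the iterates and their successive differences are dominated by those of
\begin{equation}\label{W}
W=C_0(\mu+\mu^2W+\mu W^2)
\end{equation}
for a suitable constant $C_0$. For small $u$, the latter iteration converges in $\mathcal A$ by contraction, with $\|W\|_{\mathcal A}\le C\|u\|$. We obtain a periodic solution $\gamma\prec W$ of (\ref{ric1}), holomorphic in $u$ and in $z\in D'_\nu$. In the same way we obtain a solution $\gamma^\circ\prec W$ of $\gamma^\circ=L^\circ\mathcal R[\gamma^\circ]$, holomorphic for all $z\in D_\nu$. Eq.~(\ref{ric2}), with $-n$ in place of $n$, gives $\tilde\gamma,\tilde\gamma^\circ\prec W$. The majorant $W$ does not depend on $\nu$.

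The vectors $(1,h\gamma)^T$ and $(\tilde h\tilde\gamma,1)^T$ are independent eigenvectors of $T(x,z)$. Their eigenvalues are $e^{p}$ and $e^{-p}$, where
\begin{equation}\label{p}
p(z)=\int_0^\ell(a+hb\gamma)\,dx=-\frac{i\kappa\ell}2+O(\|u\|^2).
\end{equation}
On the annuli, $\sinh(i\kappa\ell/2)$ is bounded away from zero. Hence, for small $u$, $p$ is the only solution of $2\cosh p=\Delta$ close to $-i\kappa\ell/2$, and $\sinh p\ne0$. The Hamiltonian field of $p(w)$ is then (\ref{Y}) with
\begin{equation}\label{S}
S=\frac{T-\Delta/2}{\sinh p}=\frac1{1-E}\begin{pmatrix}1+E&-2\tilde h\tilde\gamma\\2h\gamma&-1-E\end{pmatrix},\qquad E=h\tilde h\gamma\tilde\gamma,\qquad S^2=1 .
\end{equation}

We define the \emph{actions} by
\begin{equation}\label{I}
I_\nu=\frac1{4\pi}\oint_{\mathcal C_\nu}p(w)\,\frac{dw}w ,
\end{equation}
and denote their Hamiltonian fields by $X_\nu$. They are holomorphic near $u=0$. Being determined by $\Delta$, they are even in $u$, conserved, and in involution. The only part of $p$ of degree at most two in $u$ with a pole in $D_\nu$ is $\ell\,\hat b(-n)\hat c(n)/(i(n-\kappa))$. At $z_\nu$ we have $\ell\,\hat b(-n)\hat c(n)=2\omega\alpha_\nu\beta_\nu$ and $dz/z=-d\kappa/\omega$. Taking the residue gives
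\begin{equation}\label{quad}
I_\nu=\alpha_\nu\beta_\nu+O(\|u\|^4).
\end{equation}

\subsection{A uniform estimate}

\begin{lemma}\label{L2}
There is a ball around $0\in\M$ on which, for every bounded sequence $\theta=(\theta_\nu)$, the series $X_\theta=\sum\theta_\nu X_\nu$ converges to a holomorphic vector field with
\[
\|X_\theta(u)\|\le C\|\theta\|_\infty\|u\| .
\]
For fixed $u$, $X_\theta(u)$ is continuous in $\theta$ under bounded coordinatewise convergence.
\end{lemma}

\begin{proof}
Subtracting the equations for $\gamma$ and $\gamma^\circ$ gives, on $\mathcal C_\nu$,
\begin{equation}\label{diff}
\gamma-\gamma^\circ=(L-L^\circ)\mathcal R[\gamma]-L^\circ\big[(2i\rho+hb(\gamma+\gamma^\circ))(\gamma-\gamma^\circ)\big].
\end{equation}
The first term contains only the mode $n$. By (\ref{W}), the $n$-th Fourier coefficient of $\mathcal R[\gamma]$ is at most $C(\mu+\mu^2W+\mu W^2)_n\le CW_n$ in modulus. So the first term is $\prec CW_n\mathbf 1_n$. Iterating (\ref{diff}), we find
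\[
\gamma-\gamma^\circ\prec W_n\,\mathbf 1_nW',\qquad W'=C\sum_{j\ge0}\big(C(\mu^2+\mu W)\big)^j,\qquad\|W'\|_{\mathcal A}\le C .
\]
Likewise $\tilde\gamma-\tilde\gamma^\circ\prec W_{-n}\mathbf 1_{-n}W'$.

Let $Y$ be the field (\ref{Y}) with $S$ given by (\ref{S}). The spectral parameter enters it only through $\gamma$, $\tilde\gamma$ and the bounded factors $h$, $h/w$, $\tilde h$, $w\tilde h$. Let $Y^\circ$ be the same expression with $\gamma^\circ,\tilde\gamma^\circ$ in place of $\gamma,\tilde\gamma$. Expanding $(1-E)^{-1}$ in a geometric series, each component satisfies
\[
Y-Y^\circ\prec(W_n\mathbf 1_n+W_{-n}\mathbf 1_{-n})\,W'' ,
\]
where $W''$ is independent of $\nu$ and $\|W''\|_{\mathcal A}\le C$. Since $Y^\circ$ is holomorphic on $D_\nu$,
\[
X_\nu=\frac1{4\pi}\oint_{\mathcal C_\nu}(Y-Y^\circ)\frac{dw}w .
\]
The measure contributes a factor $C/N$, and $\la k\ra/N\le1+|k|/N$. Therefore
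\[
\la k\ra|\hat X_\nu(k)|\le C\big(W_nW''_{k-n}+W_{-n}W''_{k+n}\big).
\]
Summing over the modes gives
\[
\sum_\nu\la k\ra|\hat X_\nu(k)|\le C\,(WW'')_k,\qquad\|WW''\|_{\mathcal A}\le C\|u\| .
\]
The bound, the convergence and the continuity in $\theta$ follow by dominated convergence. Finally, a pointwise limit of uniformly bounded holomorphic maps is holomorphic.
\end{proof}

\subsection{Periodicity of the action flows}

By Lemma \ref{L2}, for small initial data the flow of each $X_\nu$ exists for $|\tau|\le4\pi$ and remains small, uniformly in $\nu$.

\begin{lemma}\label{L3}
The time $2\pi$ map of $X_\nu$ is the identity.
\end{lemma}

\begin{proof}
Consider $\frac1{4\pi}\oint M(z,w)\,dw/w$, with $S$ given by (\ref{S}), along a contour in $D'_\nu$ homotopic to $\mathcal C_\nu$. Call it $M^+(z)$ when $z$ is inside the contour, and $M^-(z)$ when $z$ is outside. By deforming the contour, $M^+$ is holomorphic in the interior of $D_\nu$, and $M^-$ is holomorphic on the Riemann sphere outside the hole of $D'_\nu$. Eq.~(\ref{M}) gives
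\[
M^+-M^-=\tfrac i2S(z)\qquad\text{on }D'_\nu .
\]
It also shows that $M^-(0)$ is upper triangular, that $M^-(\infty)$ is lower triangular, and that their diagonal parts are opposite.

Along the flow, define $G^\pm(\tau,x,z)$ by $\partial_\tau G^\pm=M^\pm G^\pm$ and $G^\pm|_{\tau=0}=1$. These matrices are unimodular, periodic in $x$, and holomorphic on the same domains as $M^\pm$. By Lemma \ref{L1}, for either $G=G^\pm$,
\begin{equation}\label{gauge}
U|_\tau=G_xG^{-1}+G\,U|_0\,G^{-1}.
\end{equation}
Thus $T|_\tau=G\,T|_0\,G^{-1}$. Since $p$ is conserved, also $S|_\tau=G\,S|_0\,G^{-1}$ on $D'_\nu$. Consequently
\[
\partial_\tau\big((G^-)^{-1}G^+\big)=\tfrac i2\,S|_0\,(G^-)^{-1}G^+,\qquad\text{so}\qquad G^+=G^-e^{i\tau S|_0/2}.
\]
At $\tau=2\pi$, the identity $S^2=1$ gives $G^+=-G^-$. Hence $G^-$ extends holomorphically to the whole sphere, and is independent of $z$.

Its value at $0$ is upper triangular and its value at $\infty$ is lower triangular, and their $11$ entries are reciprocal. It follows that $G^-=\pm1$, with a sign independent of $x$ by continuity. By (\ref{gauge}), $U|_{2\pi}=U|_0$ for all $z$ in an open set, and so $u$ returns to its initial value.
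\end{proof}

\section{Birkhoff coordinates for the coupled BMTM}

We say that a function \emph{depends only on the actions} if it takes equal values at any two points, sufficiently near $0$, at which all the $I_\nu$ agree.

\begin{theorem}\label{T1}
There is a biholomorphic map $\Phi(u)=u+O(\|u\|^3)$ between neighbourhoods of $0$ in $\M$ such that, with $A_\nu=\alpha_\nu\circ\Phi$ and $B_\nu=\beta_\nu\circ\Phi$:
\begin{enumerate}
\item[(a)] $\Omega=i\sum dA_\nu\wedge dB_\nu$ and $I_\nu=A_\nu B_\nu$.
\item[(b)] Near $0$, $\Phi$ commutes with each of $\mathsf P,\mathsf C,\mathsf V,\mathsf K,\mathsf G_g$.
\item[(c)] $H$ and every $\Delta(z)$ depend only on the actions. As long as a solution of (\ref{eq}) stays in the domain of $\Phi$,
\begin{equation}\label{flow}
A_\nu(t)=e^{-i\varpi_\nu t}A_\nu(0),\qquad B_\nu(t)=e^{i\varpi_\nu t}B_\nu(0).
\end{equation}
The frequencies $\varpi_\nu$ are holomorphic, depend only on the actions, and equal $\omega$ at the vacuum.
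\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: a torus action.} For real $\theta$, let $R_\theta$ be the isometry $\alpha_\nu\mapsto e^{-i\theta_\nu}\alpha_\nu$, $\beta_\nu\mapsto e^{i\theta_\nu}\beta_\nu$. The field $X_\theta$ is odd in $u$, and by (\ref{quad}) its linear part generates $R_{\tau\theta}$. Let $\varphi_\theta$ be its time one map, which is symplectic. Lemma \ref{L2} and the Cauchy estimates give, uniformly for $\|\theta\|_\infty\le4\pi$,
\begin{equation}\label{phi}
\varphi_\theta(u)=R_\theta u+O(\|u\|^3),\qquad d\varphi_\theta(u)=R_\theta+O(\|u\|^2).
\end{equation}
The fields $X_\theta$ are uniformly Lipschitz on a smaller ball. By Gronwall's inequality and Lemma \ref{L2}, $\varphi_\theta(u)$ is continuous in $\theta$ for the product topology. By Cauchy's formula, so is $d\varphi_\theta(u)v$ for each $v$.

For finitely supported sequences, involution gives $\varphi_\theta\varphi_{\theta'}=\varphi_{\theta+\theta'}$, and Lemma \ref{L3} gives $2\pi$-periodicity in each $\theta_\nu$. Both properties extend by continuity. Thus $\varphi$ is an action, near $0$, of the compact group $\mathbb T=\prod_\nu\mathbb R/2\pi\mathbb Z$.

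\emph{Step 2: averaging.} Using the Haar probability measure, put
\[
\Psi(u)=\int_{\mathbb T}R_{-\theta}\,\varphi_\theta(u)\,d\theta=u+O(\|u\|^3).
\]
This map is biholomorphic near $0$ and satisfies $\Psi\circ\varphi_\theta=R_\theta\circ\Psi$.

\emph{Step 3: restoring the symplectic form.} The form $\Omega$ is only weakly nondegenerate on $H^s$, so a bounded operator need not have a bounded $\Omega$-adjoint. However, the adjoint of a symplectic operator is its inverse. Hence $d\Psi$ has the adjoint
\[
d\Psi(u)^\dagger=\int_{\mathbb T}d\varphi_\theta(u)^{-1}R_\theta\,d\theta=1+O(\|u\|^2),
\]
where the integral is taken strongly. By (\ref{phi}), this is a holomorphic family of bounded operators on $\M$. The form $\Omega_1=(\Psi^{-1})^*\Omega$ is $R_\theta$-invariant, and at $y=\Psi(u)$ it is given by
\[
\Omega_1(v,v')=\Omega(\mathcal N(y)v,v'),\qquad \mathcal N(y)=\big(d\Psi(u)\,d\Psi(u)^\dagger\big)^{-1}=1+O(\|y\|^2).
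\]
Let $\Omega_\tau=\Omega+\tau(\Omega_1-\Omega)$. For $0\le\tau\le1$, define the holomorphic vector field
\[
Z_\tau(y)=-\big(1+\tau(\mathcal N(y)-1)\big)^{-1}\int_0^1\xi\,(\mathcal N(\xi y)-1)y\,d\xi=O(\|y\|^3).
\]
Then $-\Omega_\tau(Z_\tau,\cdot)$ is the radial primitive of the closed form $\Omega_1-\Omega$. The flow $\chi_\tau$ of $Z_\tau$ therefore satisfies $\frac d{d\tau}\chi_\tau^*\Omega_\tau=0$. It also commutes with every $R_\theta$.

We set $\Phi=\chi_1^{-1}\circ\Psi$. This map is symplectic and conjugates $\varphi_\theta$ to $R_\theta$. Hence $I_\nu$ and $A_\nu B_\nu$ have the same Hamiltonian field. Both vanish at $0$, and (a) follows.

\emph{Step 4: symmetries.} Let $\mathsf T$ be one of the five maps. The transformations $z\mapsto m^2/z$, $-z$, $\bar z$ permute the curves $\mathcal C_\nu$, acting on the modes by
\begin{equation}\label{perm}
(k,\omega)\mapsto(-k,\omega),\qquad(-k,-\omega),\qquad(k,\bar\omega),
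\end{equation}
respectively. By (\ref{sym}) and the characterization of $p$ after (\ref{p}), $p$ transforms like $\Delta$ up to a sign. Thus $I_\nu\circ\mathsf T=\pm I_{\nu'}$, or $\pm\bar I_{\nu'}$ when $\mathsf T=\mathsf K$, where $\nu'$ is the image of $\nu$.

Together with the last column of Table \ref{tab1}, this gives $X_\nu\circ\mathsf T=\pm\mathsf TX_{\nu'}$. So $\mathsf T\varphi_\theta=\varphi_{\theta'}\mathsf T$, where $\theta\mapsto\theta'$ is a signed permutation. Linearizing gives $\mathsf TR_\theta=R_{\theta'}\mathsf T$. The Haar measure is invariant under signed permutations, so $\mathsf T$ commutes with $\Psi$. Then $\Omega_1$ transforms under $\mathsf T$ exactly as $\Omega$ does, and so does the radial primitive, since $\mathsf T$ is real linear. Hence $\mathsf T$ commutes with $Z_\tau$, which proves (b).

\emph{Step 5: dynamics.} We take the image of $\Phi$ to be a ball. Let a holomorphic function on this ball be invariant under each circle of $\mathbb T$. On finitely supported vectors it is a convergent power series in the products $\alpha_\nu\beta_\nu$. Truncation preserves the ball and converges in norm, so the function depends only on these products. This applies to $\Delta(z)\circ\Phi^{-1}$.

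If $F$ has a continuous $\M$-valued Hamiltonian field, then $dF$ extends continuously to $H^{s-1}$. Along solutions we then have
\[
\frac d{dt}F(u(t))=\Omega(X_F,u_t)=-dH(X_F).
\]
Taking $F=I_\nu$ shows that $\mathcal H=H\circ\Phi^{-1}$ is invariant under each circle. Therefore $\partial_{\beta_\nu}\mathcal H=\alpha_\nu\varpi_\nu$ and $\partial_{\alpha_\nu}\mathcal H=\beta_\nu\varpi_\nu$, where $\varpi_\nu$ is holomorphic and invariant, and hence constant in time. The functions $A_\nu$ and $B_\nu$ also have $\M$-valued Hamiltonian fields, because $\Phi$ is a symplectic diffeomorphism. Taking them for $F$ gives $\dot A_\nu=-i\varpi_\nu A_\nu$ and $\dot B_\nu=i\varpi_\nu B_\nu$, which is (\ref{flow}).
\end{proof}

\section{Complete integrability of the BMTM and of the nonlocal models}

By (\ref{inv}) and Theorem \ref{T1}(b), $\Phi$ commutes with each $\iota$. Every reduction therefore imposes on $(A,B)$ the same linear relation as on $(\alpha,\beta)$. For $m=1$, put $\varsigma=\operatorname{sgn}\omega$. The identities $\sigma_1e_{k,\omega}=\varsigma e_{-k,\omega}$ and $J^Te_{k,\omega}=\varsigma e_{k,-\omega}$ then turn (\ref{red}) into the relations of Table \ref{tab2}.

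\begin{table}[h]
\centering\small
\begin{tabular}{|c|l|c|l|}
\hline
Type & $B_{k,\omega}$ at $t=0$ & equal-time form on $\F$ & completely integrable\\ \hline
0 & $\epsilon\bar A_{k,\omega}$ & nondegenerate & equal-time bracket\\
I & $\epsilon\varsigma\bar A_{-k,\omega}$ & nondegenerate & equal-time bracket\\
II & $\epsilon\varsigma\bar A_{k,-\omega}$ & zero & equal-space bracket\\
III & $\epsilon\varsigma A_{-k,\omega}$ & zero & equal-space bracket\\
IV & $\epsilon\varsigma A_{k,-\omega}$ & nondegenerate & equal-time bracket\\
V & $\epsilon A_{k,\omega}$ & zero & no (Theorem \ref{T3})\\ \hline
\end{tabular}
\caption{The reductions in Birkhoff coordinates near the vacuum.}\label{tab2}
\end{table}

\begin{theorem}\label{T2}
Consider type 0, I or IV with $x$-periodic fields and the equal-time form. Alternatively, consider type II or III with $t$-periodic fields of period $\ell\notin2\pi\mathbb Z$, evolving in $x$, with the equal-space form.
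\begin{enumerate}
\item[(a)] The functions $\re\Delta(z)$ and $\im\Delta(z)$ are conserved and in involution on all of $\F$.
\item[(b)] Near $0$, $\Phi$ gives real analytic canonical coordinates in which $\F$ is a symplectic direct sum of blocks. A block has either one degree of freedom, with $B_\nu=\pm\bar A_\nu$ and action $|A_\nu|^2$, or two degrees of freedom, with form $2\re(i\,dA_\nu\wedge dB_\nu)$ and actions $\re(A_\nu B_\nu)$, $\im(A_\nu B_\nu)$. The Hamiltonian depends only on these actions, and the evolution is (\ref{flow}).
\item[(c)] The conserved quantities are complete: a real analytic function near $0\in\F$ which Poisson commutes with all $\re\Delta(z)$ and $\im\Delta(z)$ depends only on the actions.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case $\iota$ is one of the symplectic involutions $0$, I, IV, $\mathrm{II}'$, $\mathrm{III}'$, so (a) was proved in section 3.1.

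For (b), the quadratic part of the relation in Step 4 reads $(\alpha_\nu\beta_\nu)\circ\iota=\pm\alpha_{\nu'}\beta_{\nu'}$, up to complex conjugation. Factorizing both sides shows that $\iota$ exchanges the coordinate planes of $\nu$ and $\nu'$. By (\ref{inv}) and (\ref{perm}), the mode $\nu'$ is $\nu$ for type 0, $(-k,\omega)$ for I, $(-k,\bar\omega)$ for $\mathrm{II}'$, and $(k,-\omega)$ for IV and $\mathrm{III}'$.

If $\nu'\ne\nu$, then $(A_\nu,B_\nu)$ are free complex coordinates on the fixed set in the sum of the two planes. The two planes contribute equally to $\re\Omega$, because $\iota$ preserves it. This gives a block of the second kind. The case $\nu'=\nu$ occurs only for type 0, and for type I with $k=0$, where Table \ref{tab2} gives $B_\nu=\pm\bar A_\nu$. The remaining assertions follow by restricting Theorem \ref{T1} to $\F$.

For (c), note that
\[
dI_\nu=\frac1{4\pi}\oint_{\mathcal C_\nu}\frac{d\Delta(w)}{2\sinh p(w)}\,\frac{dw}w .
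\]
The given function therefore commutes with all $\re I_\nu$ and $\im I_\nu$. These generate $(A_\nu,B_\nu)\mapsto(\zeta A_\nu,B_\nu/\zeta)$, with $|\zeta|=1$ on blocks of the first kind and $\zeta\in\mathbb C^*$ on blocks of the second kind. The invariant monomials are products of powers of the $I_\nu$ and $\bar I_\nu$. Applying the truncation argument of Step 5 to the Taylor series, on a ball where it converges, proves the claim.
\end{proof}

For the type IV model the result is especially simple. Writing $A_k^\pm$ for the coordinates with $\pm\omega>0$, and $\varpi_k$ for the frequency of the mode with $\omega>0$, we have
\[
\Omega|_\F=2i\epsilon\sum_kdA_k^+\wedge dA_k^-,\qquad A_k^\pm(t)=e^{\mp i\varpi_kt}A_k^\pm(0),
\]
where $\varpi_k$ depends only on the conserved products $A_j^+A_j^-$.

For the original BMTM, $|A_\nu|^2=|B_\nu|^2=\epsilon I_\nu$ is conserved, so $\|\Phi(u(t))\|$ is constant and small solutions never leave the domain of $\Phi$. The frequencies of the excited modes are then real, and (\ref{flow}) is the image of a one-parameter subgroup of the compact group $\mathbb T$ under a continuous map. Hence \emph{every small periodic solution of the BMTM is almost periodic in time, with values in $H^s$}.

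It remains to describe the time reversed models with $x$-periodic data.

\begin{theorem}\label{T3}
For types II, III and V with $x$-periodic fields, $\F$ is a Lagrangian subspace for the equal-time form. Small solutions are given by (\ref{flow}), with arbitrary small $A(0)$ and with $B(0)$ as in Table \ref{tab2}. For type V, two small solutions have the same $\Delta$ if and only if their coordinates $A_\nu(0)$ agree up to individual signs. In particular, every continuous flow on the small type V solutions which conserves all $\Delta(z)$ is trivial.
\end{theorem}

\begin{proof}
The involution reverses $\re\Omega$, so both of its eigenspaces are isotropic. They are complementary, and hence Lagrangian. Since $\iota$ reverses the flow, uniqueness shows that a solution of (\ref{eq}) obeys the reduction $u(-t)=\iota u(t)$ exactly when $u(0)\in\F$. This gives the solution formula.

For type V we have $I_\nu=\epsilon A_\nu(0)^2$. Near $0$, the function $\Delta$ and the actions determine each other, by (\ref{I}) and Theorem \ref{T1}(c). On a level set each coordinate $A_\nu(0)$ thus takes at most two values, and a continuous curve in it is constant.
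\end{proof}

The first assertion explains why no equal-time bracket could be assigned to these three models in \cite{bs}. The last one shows that, for any Poisson structure on the small type V solutions, the functions $\Delta(z)$ cannot both commute and generate nontrivial flows.

\section{Summary and discussions}

Analytic Birkhoff coordinates have been constructed near the vacuum of the periodic coupled BMTM. They solve the model and all five of its nonlocal reductions at once. They also strengthen the involution theorem of \cite{bs} to completeness of the conserved quantities. The type IV model is completely integrable in the same sense as the type I model, with the folded relation (\ref{rIV}) replacing the ultralocal one. Types II and III are completely integrable when $x$ is taken as the evolution variable. For type V the conserved quantities leave no continuous angle variables.

The coordinates are local. For the nonlocal models the frequencies need not be real, so (\ref{flow}) may carry a small solution out of their domain, and we make no claim beyond that time. On the line we have proved involution for type IV, but not completeness. It would be of interest to lower the regularity to the energy space $H^{1/2}$, to construct action-angle variables near large finite-gap solutions, and to treat the Grassmann model of \cite{gr} in the same way.

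\end{document}
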